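\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, booktabs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}

\title{Radon's theorem for unions of convex sets: A short proof of the sharp planar bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_{2}(2,s,s)$ be the smallest $N$ for which any $N$ points in the plane can be colored red and blue so that every union of $s$ convex sets covering the red points meets every union of $s$ convex sets covering the blue points. Ge, Shu, and Xu recently proved that $f_{2}(2,s,s)=\Theta(s^{2})$, using pseudo-triangulations, an exponential bound on the number of plane graphs, and shortest separating fences. We give a short elementary proof of their theorem, in the explicit form $2s^{2}<f_{2}(2,s,s)\le4000s^{2}$. The upper bound comes from sorting the points with respect to $2s$ segments and applying Radon's theorem to consecutive quadruples.
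\end{abstract}

\section{Introduction}

By Radon's theorem \cite{Radon1921}, any \(d+2\) points in \(\R^{d}\) can be colored red and blue so that the two color classes are not contained in disjoint convex sets. In the 1970s, Kalai asked what happens when each class may be covered by several convex sets, see \cite{AlonSmorodinsky2025,BaranyKalai2022}.

A union of at most \(s\) convex sets is called \emph{\(s\)-convex}. For a given \(s\), a red--blue coloring of a finite set is \emph{bad} if its red points and its blue points lie in two disjoint \(s\)-convex sets. In the notation of \cite{GeShuXu2026}, \(f_{2}(d,s,s)\) is the smallest \(N\) such that every finite set of at least \(N\) points in \(\R^{d}\) has a coloring that uses both colors and is not bad.

B\'{a}r\'{a}ny and Kalai \cite{BaranyKalai2022} deduced from Ramsey theory that this number is finite. Alon and Smorodinsky \cite{AlonSmorodinsky2025} obtained \(f_{2}(d,s,s)=O(ds^{2}\log(s+1))\) by a VC-dimension argument, and Chen, Ge, Shu, Wang, and Xu \cite{ChenGeShuWangXu2025} showed that \(f_{2}(2,s,s)>2s^{2}\). Ge, Shu, and Xu \cite[Theorem~1.1]{GeShuXu2026} then removed the logarithm in the plane and so proved \(f_{2}(2,s,s)=\Theta(s^{2})\). They also showed that it cannot be removed when \(d\ge4\).

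We give a new proof of their planar theorem, with explicit constants.

\begin{theorem}\label{thm:planar}
For every positive integer \(s\),
\[
2s^{2}<f_{2}(2,s,s)\le4000s^{2}.
\]
\end{theorem}

We have not optimized the constant \(4000\). The proof also shows that a uniformly random coloring of at least \(4000s^{2}\) planar points is bad with probability less than \(4^{-s^{2}}\).

The proof in \cite{GeShuXu2026} refines a bad coloring into \(O(s^{2})\) monochromatic blocks with pairwise disjoint convex hulls, and then counts all partitions into such blocks. The refinement rests on the existence of a shortest fence between the two colors \cite{AbrahamsenGiannopoulosLofflerRote2020} and an analysis of its structure. The count rests on pseudo-triangulations and their screen graphs \cite{PocchiolaVegter1999}, and on the theorem that \(m\) points span only \(2^{O(m)}\) plane graphs \cite{AjtaiChvatalNewbornSzemeredi1982}.

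Our proof needs neither step. Convex sets of the same color are left to overlap, and we record only two points from each set. The only geometric results that we quote are Radon's theorem for four points and the separation of two convex sets by a line. Collinear points need no special treatment.

Several ingredients come from earlier work. Finding the coloring by counting, and enlarging the convex sets to polygons bounded by separating lines, are both taken from \cite{AlonSmorodinsky2025,GeShuXu2026}. The segment between the leftmost and rightmost points of a convex set, called its spine, has been used in bounding the complexity of planar unions \cite{AronovEfratHalperinSharir2001,EzraPachSharir2009}. Cutting a family of segments into vertical slabs is a classical method of point location \cite{DobkinLipton1976}. The new step is Lemma~\ref{lem:cutting}, which shows that the spines alone determine an order of the points along which a bad coloring is simple. The lower bound and its mechanism are due to \cite{ChenGeShuWangXu2025}. We include it in Section~\ref{sec:lower}, in coordinates that shorten the verification.

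\section{Two auxiliary results}\label{sec:auxiliary}

We use the following classical facts.

\begin{lemma}[\cite{Radon1921}]\label{lem:radon}
Any four points in \(\R^{2}\) have a red--blue coloring in which the convex hulls of the two color classes meet.
\end{lemma}

\begin{lemma}[\cite{Rockafellar1970}]\label{lem:separation}
Two disjoint compact convex sets in \(\R^{2}\) are contained in two disjoint closed halfplanes.
\end{lemma}

\section{The sharp upper bound}\label{sec:upper}

\subsection{Overview of the proof}

Fix a set \(P\subseteq\R^{2}\) of \(n=4000s^{2}\) points, and rotate the plane so that their \(x\)-coordinates are distinct. Given a coloring, call a subset of \(P\) \emph{separable} if the convex hulls of its red points and of its blue points are disjoint. Monochromatic sets are separable, and so are subsets of separable sets. An \emph{interval} of a linear order is a set of consecutive elements.

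There are three steps. We first define at most \(n^{4s}\) linear orders of \(P\). Next we show that, for a random coloring, it is unlikely that any of them splits into at most \(40s^{2}\) separable intervals. Last, we show that for every bad coloring one of them does. No logarithm is lost, because the union bound runs over only \(2^{O(s\log(s+1))}\) orders. The \(s^{2}\) separating lines are never counted.

\subsection{Ordering the points}

Let \(\Sigma=(\sigma_{1},\ldots,\sigma_{2s})\) be a list of segments with endpoints in \(P\). Repeated segments and one-point segments are allowed. There are at most \(n^{4s}\) such lists.

Let \(E\) be the set of endpoints, so \(\abs{E}\le4s\). The vertical lines through \(E\) divide the plane into at most \(4s+1\) open \emph{slabs}, and each point \(p\in P\setminus E\) lies in one of them. The \emph{level} of \(p\) is the number of indices \(i\) for which \(\sigma_{i}\) meets the vertical line through \(p\) strictly below \(p\). A \emph{layer} consists of all points of \(P\) with a given slab and a given level. There are at most \((4s+1)(2s+1)\) layers.

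The order \(\prec_{\Sigma}\) begins with the points of \(E\), from left to right. The other points follow, sorted first by slab, then by level, and then by \(x\)-coordinate. Thus each layer is an interval, ordered from left to right. This order depends only on \(\Sigma\), and not on any coloring.

\subsection{Choosing a random coloring}

\begin{lemma}\label{lem:coloring}
Color \(P\) uniformly at random. With probability greater than \(1-4^{-s^{2}}\), none of the orders \(\prec_{\Sigma}\) splits into at most \(40s^{2}\) separable intervals.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:coloring}]
Fix \(\Sigma\), divide \(\prec_{\Sigma}\) into \(1000s^{2}\) consecutive quadruples, and let \(Z\) be the number of these that are not separable. If the order splits into at most \(40s^{2}\) separable intervals, then each quadruple counted by \(Z\) has a break between two intervals inside it, and so \(Z<40s^{2}\).

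By Lemma~\ref{lem:radon} and the symmetry of the colors, at least two of the sixteen colorings of a quadruple make it nonseparable. The quadruples are colored independently, so \(\mathbb{E}[2^{-Z}]\le(15/16)^{1000s^{2}}<2^{-90s^{2}}\). Markov's inequality gives
\[
\Pr[Z<40s^{2}]\le2^{40s^{2}}\,\mathbb{E}[2^{-Z}]<2^{-50s^{2}}.
\]
Since \(n=4000s^{2}\le2^{12s}\), there are at most \(2^{48s^{2}}\) lists \(\Sigma\), and the union bound proves the lemma.
\end{proof}

\subsection{Cutting a bad coloring into intervals}

\begin{lemma}\label{lem:cutting}
For every bad coloring of \(P\), some order \(\prec_{\Sigma}\) splits into at most \(40s^{2}\) separable intervals.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cutting}]
We may assume that both colors occur, since otherwise \(P\) itself is separable. Intersect \(P\) with the convex pieces of the two disjoint covers, discard empty sets, and repeat sets if necessary. This gives nonempty sets \(A_{1},\ldots,A_{2s}\) with union \(P\), of which \(s\) are red and \(s\) are blue, such that sets of different colors have disjoint convex hulls.

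For each pair of sets of different colors, choose two disjoint closed halfplanes containing them, by Lemma~\ref{lem:separation}. Let \(K_{i}\) be the intersection of the \(s\) halfplanes chosen for \(A_{i}\) with the smallest axis-parallel rectangle containing \(A_{i}\). Then \(K_{i}\supseteq A_{i}\) is a convex polygon, possibly a segment or a point, with at most \(s+4\) vertices. We give it the color of \(A_{i}\). Any two polygons of different colors are strictly separated by a line, so a polygon contains only points of \(P\) of its own color.

Let the \emph{spine} \(\sigma_{i}\) join the leftmost and rightmost points of \(A_{i}\), and put \(\Sigma=(\sigma_{1},\ldots,\sigma_{2s})\). The spine \(\sigma_{i}\) lies in \(K_{i}\) and has the same projection to the \(x\)-axis.

Fix a slab \(W\) containing a point of \(P\), and consider only the polygons that meet \(W\). No spine ends in \(W\), so \(W\) has finite width, and these polygons and their spines meet every vertical line in the closure \(\overline{W}\). Say that \(K_{i}\) is \emph{below} \(K_{j}\) if it lies strictly below \(K_{j}\) on each of these lines. This relation is transitive. Of two polygons of different colors, one is below the other, because a line strictly separating them cannot be vertical.

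List the polygons by increasing height of their spines on one fixed vertical line in \(W\), breaking ties arbitrarily. Divide this list into maximal monochromatic runs \(\mathcal{R}_{1},\ldots,\mathcal{R}_{h}\). Consecutive runs have different colors, so every polygon of \(\mathcal{R}_{k}\) is below every polygon of \(\mathcal{R}_{k+1}\), and hence below every polygon of a later run. Put \(n_{k}=\abs{\mathcal{R}_{1}}+\cdots+\abs{\mathcal{R}_{k}}\), so that \(0=n_{0}<n_{1}<\cdots<n_{h}\).

\begin{claim}\label{claim:two-runs}
A layer in \(W\) that contains both colors has level \(n_{k}\) for some \(1\le k<h\), and is covered by the polygons of \(\mathcal{R}_{k}\cup\mathcal{R}_{k+1}\).
\end{claim}

\begin{poc}
A point of \(P\cap W\) in a polygon of \(\mathcal{R}_{j}\) lies strictly above the spines of all earlier runs and strictly below those of all later runs. Its level therefore belongs to \([n_{j-1},n_{j}]\). A layer containing both colors meets polygons from two runs, so its level belongs to two of these ranges. Hence it equals some \(n_{k}\) with \(1\le k<h\), and then only \(j=k\) and \(j=k+1\) are possible.
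\end{poc}

Cut such a layer by the vertical lines through those vertices of the polygons of \(\mathcal{R}_{k}\cup\mathcal{R}_{k+1}\) that lie in \(W\). A point on a cutting line goes to the piece on its left. The pieces are intervals of \(\prec_{\Sigma}\).

\begin{claim}\label{claim:separable}
Each piece is separable.
\end{claim}

\begin{poc}
The piece lies in the closed strip between two lines \(\ell\) and \(\ell'\) that are consecutive among the cutting lines and the boundary lines of \(W\). On each of \(\ell\) and \(\ell'\), choose a point strictly above all polygons of \(\mathcal{R}_{k}\) and strictly below all polygons of \(\mathcal{R}_{k+1}\). None of these polygons has a vertex strictly between \(\ell\) and \(\ell'\), so the part of each in the strip is the convex hull of its intersections with \(\ell\) and \(\ell'\). Within the strip, the line through the two chosen points therefore strictly separates \(\mathcal{R}_{k}\) from \(\mathcal{R}_{k+1}\). By Claim~\ref{claim:two-runs}, it strictly separates the red and blue points of the piece.
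\end{poc}

Make these cuts in every slab, leave the monochromatic layers whole, and let each point of \(E\) be an interval by itself. A vertex of \(K_{i}\) lies in at most one slab. It cuts at most two layers there, namely those of levels \(n_{j-1}\) and \(n_{j}\), where \(K_{i}\in\mathcal{R}_{j}\). Adding the numbers of endpoints, layers, and cuts, we find that \(\prec_{\Sigma}\) has been split into at most
\[
4s+(4s+1)(2s+1)+2\cdot2s(s+4)=12s^{2}+26s+1<40s^{2}
\]
separable intervals.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:planar}]
Given at least \(4000s^{2}\) points, choose a subset \(P\) of exactly that size. Take a coloring of \(P\) with the property in Lemma~\ref{lem:coloring}. It uses both colors, since \(P\) is not separable, and it is not bad by Lemma~\ref{lem:cutting}. Extend it arbitrarily to the other points. Every restriction of a bad coloring is bad, so the extension is not bad either.
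\end{proof}

\section{The lower bound}\label{sec:lower}

As in \cite{ChenGeShuWangXu2025}, the points form rows and columns that curve in opposite directions. Red points are grouped by rows and blue points by columns. We use parabolas in place of the circular arcs of that paper.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:planar}]
Put \(p(u,v)=(u+v,\;u^{2}+2uv-v^{2})\). Let \(u\) range over \(\{1,\ldots,s\}\) and \(v\) over \(\{\frac{1}{5s},\frac{2}{5s},\ldots,\frac{s}{5s}\}\), which gives \(s^{2}\) distinct points. Let \(\ell_{u,v}\) be the line through \(p(u,v)\) with slope \(2(u-v)\). The signed vertical heights of \(p(u,v+t)\) and \(p(u+t,v)\) above \(\ell_{u,v}\) are
\[
-t^{2}\qquad\text{and}\qquad t(t+4v),
\]
respectively. Since \(0<4v<1\), the second is positive for every nonzero integer \(t\). Thus \(p(u,v')\) is strictly below \(\ell_{u,v}\) for \(v'\ne v\), and \(p(u',v)\) is strictly above it for \(u'\ne u\).

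Replace each \(p(u,v)\) by a set \(X_{u,v}\) of two points of \(\ell_{u,v}\). Take them so close to \(p(u,v)\) that these strict relations persist and all \(2s^{2}\) points are distinct. Given any coloring, let \(C_{u}\) be the convex hull of the red points of \(\bigcup_{v}X_{u,v}\), and let \(D_{v}\) be the convex hull of the blue points of \(\bigcup_{u}X_{u,v}\).

The set \(C_{u}\) lies on or below \(\ell_{u,v}\), and \(D_{v}\) lies on or above it. A common point would lie on \(\ell_{u,v}\), so it would be a convex combination both of red points of \(X_{u,v}\) and of blue points of \(X_{u,v}\). This is impossible because \(\abs{X_{u,v}}=2\). Hence \(\bigcup_{u}C_{u}\) and \(\bigcup_{v}D_{v}\) are disjoint \(s\)-convex sets covering the two color classes. Every coloring is therefore bad, and \(f_{2}(2,s,s)>2s^{2}\).
\end{proof}

\end{document}
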